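# De-equivariantization of Hopf algebras without cleftness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiono, Galindo and Pereira proved that the de-equivariantization of a Hopf algebra $H$ by a *cleft* braided central Hopf subalgebra $K=\mathcal O(G)$ is the category of comodules over a coquasi-bialgebra $Q=H/K^+H$. We replace cleftness by a necessary and sufficient condition, and show that $Q$ is then always a coquasi-Hopf algebra. The condition holds for every $G$ if $H$ is weakly finite (for example noetherian), and for every $H$ if $G$ is connected and smooth. For every other affine algebraic group scheme over an algebraically closed field, we construct a de-equivariantization that is not the comodule category of any coquasi-bialgebra.

## 1. Introduction

### Setting

We work over a field $k$. As in [AGP], Hopf algebras have bijective antipode, and comodules are left comodules. A *braided central* Hopf subalgebra of $H$ is a Hopf subalgebra $K$ with a form $r:H\otimes K\to k$ such that, for $h,g\in H$ and $x,y\in K$:

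- (R1) $r(hg,x)=r(g,x_1)r(h,x_2)$ and $r(1,x)=\varepsilon(x)$;
- (R2) $r(h,xy)=r(h_1,x)r(h_2,y)$ and $r(h,1)=\varepsilon(h)$;
- (R3) $r(h_1,x_1)x_2h_2=h_1x_1r(h_2,x_2)$;
- (R4) $r(x,y)=\varepsilon(xy)$.

Then $K=\mathcal O(G)$ for an affine group scheme $G$, and $r(xh,y)=\varepsilon(x)r(h,y)$. Every $H$-comodule is a right $K$-module by
$$v\triangleleft x=r(v_{-1},x)v_0 .$$

Let $\mathcal D$ be the category of left $K$-modules in ${}^H\mathcal M$, and let $\mathcal D_f$ consist of the objects finitely generated over $K$. On $M\in\mathcal D$ the action $\triangleleft$ commutes with the left action, and
$$m\cdot x=x_2(m\triangleleft x_1)$$
makes $M$ a $K$-bimodule in ${}^H\mathcal M$. The monoidal category $(\mathcal D,\otimes_K)$ is the *de-equivariantization of $H$ by $G$* [AGP, Prop. 2.6]. Put
$$Q=H/K^+H,\qquad \Phi:\mathcal D\to{}^Q\mathcal M,\quad M\mapsto\overline M=M/K^+M .$$

### Previous results

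Call $K$ *cleft* if there is a convolution invertible left $K$-linear map $\pi:H\to K$. The main theorem of [AGP] (Theorem 2.8) says that $Q$ is then a coquasi-bialgebra and $\Phi$ is a monoidal equivalence. The general antipode statement there (Proposition 2.10) needs $H$ finite-dimensional and $G$ constant. Cleftness fails already for $\mathcal O(PGL_2)\subset\mathcal O(SL_2)$.

The closest other results that I know are the following.

- Arkhipov and Gaitsgory [AG] and Negron [Ne] treat the quantum Frobenius map. Negron obtains finite-dimensional quasi-Hopf algebras at even roots of unity.
- Shibata and Shimizu [SS] study de-equivariantization by general affine group schemes, under the hypothesis that the result is a tensor category.
- Shimizu [Sh] discusses the coquasi-bialgebras of [AGP] in the setting of preantipodes. In infinite dimension, having a preantipode is weaker than having an antipode [Sc, Sa].
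- Skryabin [Sk3] proves that $H$ is faithfully flat over a commutative Hopf subalgebra $K$ if $K$ is geometrically reduced or $H$ is weakly finite. The residually finite-dimensional case is in [Sk2].

Here *weakly finite* means that one-sided inverses in matrix rings over $H$ are two-sided. Noetherian, PI and residually finite-dimensional algebras are weakly finite.

### New results

A **centralizing form** is a convolution invertible form $\sigma:H\otimes H\to k$ such that

- (C1) $\sigma(xh,g)=\varepsilon(x)\sigma(h,g)$;
- (C2) $\sigma(h,xg)=r(h_1,x)\sigma(h_2,g)$.

Let $\Sigma$ be the set of maximal ideals $\mathfrak p\subset K$ such that $K/\mathfrak p$ is a composition factor of $(V,\triangleleft)$ for some finite-dimensional $H$-comodule $V$. Put $\operatorname{rk}_{\mathfrak p}M=\dim_{K/\mathfrak p}M/\mathfrak pM$.

**Theorem A.** *For any $H$ and $(K,r)$, over any field, the following are equivalent.*

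- *(a) $Q$ has a coquasi-bialgebra structure for which $\Phi$ is a monoidal equivalence.*
- *(b) The same holds with $Q$ a coquasi-Hopf algebra with bijective antipode.*
- *(c) A centralizing form exists.*
- *(d) $H$ is flat over $K$, and $\operatorname{rk}_{\mathfrak p}M=\dim\overline M$ for all $M\in\mathcal D_f$ and $\mathfrak p\in\Sigma$.*

The product and reassociator of $Q$ are given explicitly in (5) and (6) below.

**Theorem B.** *These conditions hold in each of the following cases.*

1. *$H$ is weakly finite.*
2. *$K$ is a domain, for example when $G$ is connected and smooth.*
3. *$K$ is reduced and $r$ extends to a coquasitriangular form on $H$, with the conventions (R1)–(R3).*
4. *$K$ is cleft, or $r=\varepsilon\otimes\varepsilon$.*

In particular, all the coquasi-bialgebras of [AGP, Theorem 2.8] have antipodes. Case 4 also shows that $H$ is faithfully flat over every central Hopf subalgebra, in every characteristic.

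**Theorem C.** *Let $k$ be algebraically closed and let $G$ be an affine group scheme of finite type.*

1. *If $G$ has $n$ connected components, then every fusion category with $n$ simple objects has a fully faithful monoidal functor into the de-equivariantization of some Hopf algebra by $G$.*
2. *If $G$ is not reduced, then some de-equivariantization of a Hopf algebra by $G$ has a non-exact tensor product.*
3. *All de-equivariantizations of Hopf algebras by $G$ are monoidally equivalent to comodule categories of coquasi-bialgebras if and only if $G$ is connected and smooth.*

## 2. Flatness and rigidity

We use the following result of Takeuchi, Doi and Masuoka–Wigner; see [Ta, Thm. 1], [MW, Thm. 2.1] and [Sk3, Lemmas 1.1, 1.2].

**(F)** *If $H$ is flat over $K$ on one side, then it is faithfully flat on both sides, every object of $\mathcal D$ is a projective left $K$-module, and $\Phi$ is an equivalence.*

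This holds for any Hopf subalgebra with bijective antipode and does not involve $r$. The equivalence identifies $\mathcal D_f$ with the finite-dimensional $Q$-comodules, since these are the finitely generated objects on the two sides.

Without any flatness assumption there is an isomorphism of left $H$-modules
$$H\otimes_KM\cong H\otimes\overline M,\qquad h\otimes m\mapsto hm_{-1}\otimes\overline{m_0}.\tag{1}$$
Its inverse is $h\otimes\overline m\mapsto hS(m_{-1})\otimes m_0$. In (1), $K$ acts on $H$ by right multiplication.

**Lemma 1.** *Every nonzero $M\in\mathcal D$ is a faithful left $K$-module.*

*Proof.* Let $I$ be its annihilator and let $x\in I$. Then $x_1m_{-1}\otimes x_2m_0=0$ for all $m$. Hence
$$x_1\otimes x_2m=x_1m_{-1}S^{-1}(m_{-2})\otimes x_2m_0=0,$$
so $\Delta(I)\subset K\otimes I$. Therefore $\varepsilon(x)1=S(x_1)x_2\in I$. As $I\neq K$, we get $\varepsilon(I)=0$, and then $x=x_1\varepsilon(x_2)=0$. ∎

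We also need a standard observation.

**(D)** *In an abelian monoidal category with biexact tensor product, if $f:X\to Y$ is a morphism between objects with left duals, then $\ker f^\vee$ is a left dual of $\operatorname{coker}f$. The same holds for right duals.*

Indeed, exactness gives $\operatorname{Hom}(U\otimes\operatorname{coker}f,W)\cong\operatorname{Hom}(U,W\otimes\ker f^\vee)$, naturally and compatibly with tensoring $U$ and $W$ on the left.

**Lemma 2.** *$H$ is flat over $K$ if and only if the tensor product of $\mathcal D$ is biexact. In that case $\mathcal D_f$ is rigid.*

*Proof.* If $H$ is flat, then (F) for $H$ and $H^{\rm op}$ shows that objects of $\mathcal D$ are projective on both sides. So the tensor product is biexact.

Conversely, assume biexactness. The objects $K\otimes V$, with $V$ a finite-dimensional comodule, have duals. Call a cokernel of a morphism between two such objects *finitely presented*. It has duals by (D). Since the forgetful functor to $K$-bimodules is monoidal, it is projective on both sides. Every object of $\mathcal D$, in particular $H$, is a filtered colimit of finitely presented objects, and so is flat.

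Now each $M\in\mathcal D_f$ is projective by (F). It is therefore finitely presented and has duals. These are the bimodule duals of $M$, so each is finitely generated on one side. They lie in $\mathcal D_f$ because $KV=V\cdot K$ for every subcomodule $V$, by the identity $xv=(v\triangleleft Sx_1)\cdot x_2$. ∎

For a convolution invertible form $\sigma$, define an automorphism of $M\otimes N$ by
$$\Theta(m\otimes n)=\sigma(m_{-1},n_{-1})\,m_0\otimes n_0 .$$
If (C2) holds, then for any comodule $M$ and any $N\in\mathcal D$,
$$\Theta(m\otimes xn)=(1\otimes x_2)\,\Theta\big((m\triangleleft x_1)\otimes n\big).\tag{2}$$
If also (C1) holds and $M\in\mathcal D$, then $\Theta$ commutes with $x\otimes1$. Hence
$$\Theta(m\cdot x\otimes n-m\otimes xn)=(x_2\otimes1-1\otimes x_2)\,\Theta\big((m\triangleleft x_1)\otimes n\big).$$
The map $m\otimes x\mapsto(m\triangleleft x_1)\otimes x_2$ is bijective. So a centralizing form induces a natural isomorphism of left $K$-modules
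$$M\otimes_KN\xrightarrow{\ \sim\ }M\odot N,\tag{3}$$
where $\odot$ is the ordinary tensor product of the two *left* modules over the commutative ring $K$.

**Lemma 3.** *If a centralizing form exists, or if $K$ is reduced, then $H$ is flat over $K$.*

*Proof.* $K$ is the directed union of its finitely generated Hopf subalgebras $K'$. These inherit the hypotheses, and $H=\varinjlim K\otimes_{K'}H$. So we may assume that $K$ is noetherian.

Let $M,N\in\mathcal D_f$ be nonzero. Choose an exact sequence $0\to N'\to P\to N\to0$ in $\mathcal D_f$ with $P=K\otimes V$. Then
$$T=\ker(M\otimes_KN'\to M\otimes_KP)=\operatorname{Tor}_1^K(M,N)$$
is an object of $\mathcal D$. We show that $T$ is not faithful, so that $T=0$ by Lemma 1. By filtered colimits, $\operatorname{Tor}_1$ then vanishes on all pairs of objects of $\mathcal D$, and Lemma 2 applies.

Suppose that a centralizing form exists. By (3), $T$ is isomorphic to the ordinary $\operatorname{Tor}_1$ of the two left modules. Let $\mathfrak q$ be a minimal prime of $K$. The socle of the artinian local ring $K_{\mathfrak q}$ is nonzero. It kills the minimal first syzygy of $N_{\mathfrak q}$, and hence kills $T_{\mathfrak q}$. As $T$ is finitely generated, $\operatorname{Ann}T\ne0$.

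Suppose instead that $K$ is reduced. Then $\operatorname{Ext}^1_K(N,N')$ vanishes at all minimal primes, so it is killed by a non-zero-divisor $x$. Multiplication by $x$ on $N$ factors through $P$. Thus the right action of $x$ on $M$ induces zero on $T$.

The action $\triangleleft$ on $M$ factors through a finite-dimensional quotient $R$ of $K$. So $M$ and $T$ are $R\otimes K$-modules, and the right action of $x$ on $M$ is that of $\tilde x=x_1\otimes x_2\in R\otimes K$. The element $\tilde x$ is a non-zero-divisor, being the image of $1\otimes x$ under the algebra automorphism $a\otimes y\mapsto ay_1\otimes y_2$. Its determinant $d\in K$ on the free $K$-module $R\otimes K$ is therefore nonzero. By Cayley–Hamilton, $1\otimes d$ is a multiple of $\tilde x$. Hence $dT=0$. ∎

## 3. Constructing a centralizing form

**Lemma 4.** *Let $F,F'$ be exact linear functors from the finite-dimensional comodules over a coalgebra to finite-dimensional vector spaces. If $\dim F(X)=\dim F'(X)$ for all $X$, then $F\cong F'$.*

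*Proof.* The contravariant functor $F(-)^*$ is left exact, so it is $\operatorname{Hom}(-,E)$ for a comodule $E$. By exactness $E$ is injective, so it is determined by its socle. A simple comodule $X$ occurs in the socle with multiplicity $\dim F(X)/\dim\operatorname{End}(X)$. ∎

For a field extension $L/k$, let $\mathcal D^L$ be the de-equivariantization of $H\otimes L$. For $z\in G(L)$ and $N\in\mathcal D_f^L$, let $N(z)$ be the fibre of the left module $N$ at $z$, and let $\operatorname{rk}_zN=\dim_LN(z)$. Thus $N(1)=\overline N$.

For $t\in G(L)$, define $N^t\in\mathcal D_f^L$ by keeping the coaction and letting $x$ act as $x_1t(Sx_2)$. Then
$$\operatorname{rk}_zN^t=\operatorname{rk}_{zt}N.\tag{4}$$

**Proposition 5.** *Suppose that $H$ is flat over $K$ and that*
$$\dim\big((V,\triangleleft)\otimes_KN\big)=\dim V\cdot\dim\overline N\tag{$*$}$$
*for all finite-dimensional $H$-comodules $V$ and all $N\in\mathcal D_f$. Then (c) and (d) hold.*

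*Proof.* Fix $\mathfrak p\in\Sigma$, occurring in $V$. Let $L=K/\mathfrak p$, a finite extension of $k$, and let $z\in G(L)$ be the quotient map.

*Step 1: $\operatorname{rk}_zN=\operatorname{rk}_1N$ for all $N\in\mathcal D_f^L$.* This will prove (d).

Choose a finite extension $L'/L$ over which the composition factors of $(V,\triangleleft)$ are characters $z_1,\dots,z_d$. One of them is $z$. Ranks are unchanged by extension of scalars, so it suffices to treat $N\in\mathcal D_f^{L'}$.

Such an $N$ is flat over $K\otimes L'$, and it lies in $\mathcal D_f$ by restriction of scalars. So $(*)$ gives $\sum_i\operatorname{rk}_{z_i}N=d\operatorname{rk}_1N$. Apply this to all $N^t$. By (4), the function $f(t)=\operatorname{rk}_tN$ satisfies
$$f(t)=\frac1d\sum_i f(z_it)\qquad(t\in G(L')).$$

The rank function of the projective module $N$ is determined by finitely many idempotents of $K\otimes L'$. These lie in a finite-dimensional Hopf subalgebra [Wa, §6.7]. So $f$ factors through a finite quotient of $G(L')$. In that quotient, let $\Lambda$ be the subgroup generated by the $z_i$. The set on which $f|_\Lambda$ is maximal is stable under left multiplication by each $z_i$. Since $\Lambda$ is finite, this set is all of $\Lambda$. Hence $f(z)=f(1)$.

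*Step 2: there is a convolution invertible $K$-linear map $\pi_{\mathfrak p}:H\to K/\mathfrak p$.*

By (F), Step 1 and Lemma 4, there is a natural isomorphism $\eta:N(z)\to N(1)$ on $\mathcal D_f^L$. On the free object generated by a comodule $W$, both fibres equal $W$. So $\eta$ gives a natural automorphism of the forgetful functor on finite-dimensional $H\otimes L$-comodules. It has the form $w\mapsto\pi_{\mathfrak p}(w_{-1})w_0$, with $\pi_{\mathfrak p}\in\operatorname{Hom}_k(H,L)$ convolution invertible.

Naturality for maps from free objects shows that $\eta[n]=\pi_{\mathfrak p}(n_{-1})\overline{n_0}$ for every $N$. Take for $N$ a finitely generated subobject of $H\otimes L$ containing $h$. Applying $\varepsilon\circ\eta$ to $[xh]=z(x)[h]$ gives $\pi_{\mathfrak p}(xh)=z(x)\pi_{\mathfrak p}(h)$.

*Step 3: lifting.* By (R2), $\rho(h)=r(h,-)$ defines a coalgebra map from $H$ to the finite dual $K^\circ$. Let $Z$ be its image. Its coradical is $Z_0=\bigoplus_{\mathfrak p\in\Sigma}(K/\mathfrak p)^*$. So the maps $\pi_{\mathfrak p}$ combine to a convolution invertible $K$-linear map $H\to Z_0^*$. As $H$ is projective over $K$, this map lifts to a $K$-linear map $\pi:H\to Z^*$.

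View $\pi$ as a functional on $Z\otimes H$. It is invertible on $Z_0\otimes H$, which contains the coradical. Hence it is invertible [Mo, Lemma 5.2.10]. Put
$$\sigma(h,g)=\langle\pi(g),\rho(h)\rangle .$$
This form is convolution invertible. Condition (C1) follows from $\rho(xh)=\varepsilon(x)\rho(h)$, and (C2) from the $K$-linearity of $\pi$. ∎

## 4. Proof of Theorem A

If (d) holds, then $(*)$ follows by taking a composition series of $(V,\triangleleft)$. If (a) holds, then $H$ is flat by Lemma 2, and $(*)$ holds because $\Phi((K\otimes V)\otimes_KN)=V\otimes_KN$. By Proposition 5, we have (a) ⇒ (d) ⇒ (c). The implication (b) ⇒ (a) is trivial.

### (c) implies (a)

Taking convolution inverses in (C1) and (C2) gives
$$\sigma^{-1}(xh,g)=\varepsilon(x)\sigma^{-1}(h,g),\qquad\sigma^{-1}(h,xg)=\sigma^{-1}(h_1,g)\,r(h_2,Sx).$$
Replace $\sigma(h,g)$ by $\sigma(1,1)\sigma(h_1,g_1)\sigma^{-1}(h_2,1)\sigma^{-1}(1,g_2)$. This is again a centralizing form, and now $\sigma(h,1)=\sigma(1,h)=\varepsilon(h)$.

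Let $H_\sigma$ be the gauge transform of $H$ by $\sigma$. It is the coquasi-bialgebra with the same coalgebra and
$$h\bullet g=\sigma^{-1}(h_1,g_1)\,h_2g_2\,\sigma(h_3,g_3),\tag{5}$$
$$\omega^{-1}(h,g,l)=\sigma^{-1}(h_1,g_1)\,\sigma^{-1}(h_2g_2,l_1)\,\sigma(h_3,g_3l_2)\,\sigma(g_4,l_3).\tag{6}$$
With the usual axioms for $\omega$, the constraint $(U\otimes V)\otimes W\to U\otimes(V\otimes W)$ on left comodules is given by $\omega^{-1}$. The maps $\Theta$ make the identity functor ${}^H\mathcal M\to{}^{H_\sigma}\mathcal M$ monoidal.

We check that (5) and (6) descend to $Q$. By (R3),
$$r(h_1,Sx_1)\,h_2x_2\,r(h_3,x_3)=xh.\tag{7}$$
With (C1) and (C2), this gives $(xh)\bullet g=x(h\bullet g)=h\bullet(xg)$. So the product descends.

For (6), we show that left multiplication of any argument by $x$ multiplies the value by $\varepsilon(x)$. For the first argument this follows from (C1). For the second, $\omega^{-1}(h,xg,l)$ equals
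$$\sigma^{-1}(h_1,g_1)\,r(h_2,Sx_1)\,\sigma^{-1}(h_3x_2g_2,l_1)\,r(h_4,x_3)\,\sigma(h_5,g_3l_2)\,\sigma(g_4,l_3),$$
and we apply (7) and (C1). For the third, (C2), (R3) and (R1) give
$$\sigma^{-1}(hg,xl)=\sigma^{-1}(h_1g_1,l)\,r(h_2g_2,Sx),$$
$$\sigma(h,g_1x_1l_1)\,\sigma(g_2,x_2l_2)=r(h_1g_1,x)\,\sigma(h_2,g_2l_1)\,\sigma(g_3,l_2),$$
and the two $r$-factors cancel in (6).

Thus $Q$ is a quotient coquasi-bialgebra of $H_\sigma$. Reducing (3) modulo $K^+$ gives a natural isomorphism
$$\theta:\overline{M\otimes_KN}\to\overline M\otimes\overline N .$$
It is induced by $\Theta$ on quotients of $M\otimes N$. It therefore inherits colinearity and compatibility with the associativity and unit constraints. So $\Phi$ is monoidal. It is an equivalence by Lemma 3 and (F).

We have now shown that (a), (c) and (d) are equivalent.

### The antipode

Assume these conditions. By Lemma 2, $\mathcal D_f$ is rigid. Rigidity alone does not give an antipode, because duality may change dimensions [Sc]. We show that here it does not.

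**Lemma 6.** *$\dim\overline{M^\vee}=\dim\overline M$ for all $M\in\mathcal D_f$.*

*Proof.* The left module $M^\vee$ is the $K$-dual of the right module $M$. So we must prove that $\dim M/(M\cdot K^+)=\dim M/K^+M$.

As $M$ is finitely presented, $M=K\otimes_{K'}M'$ for a finitely generated Hopf subalgebra $K'$ and a finitely presented object $M'$ of its de-equivariantization. The right action map $M'\otimes_{K'}K\to M$ is bijective: this is clear for free $M'$, and both sides are right exact in $M'$. So both dimensions can be computed from $M'$.

Condition (c) passes to $K'$ and to field extensions. Hence we may assume that $G$ is of finite type and $k$ is algebraically closed. Then $\Sigma\subset G(k)$. Let $\Lambda$ be the subgroup of the finite group $\pi_0(G)$ generated by the image of $\Sigma$. By (d) and (4), the left rank of every object of $\mathcal D_f$ is constant on $\Lambda$. Applying this to $M$ and $M^\vee$, we see that both the left and the right rank of $M$ are constant on $\Lambda$.

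For a finitely generated $K$-module $P$, put
$$\lambda(P)=\sum_{c\in\Lambda}\frac{\operatorname{length}P_{\mathfrak q_c}}{\operatorname{length}K_{\mathfrak q_c}},$$
where $\mathfrak q_c$ is the generic point of the component $c$. The function $\lambda$ is additive on exact sequences. It is invariant under left translation by elements of $\Sigma$.

The action $\triangleleft$ on $M$ factors through a finite-dimensional algebra. So $M$ has a finite filtration by sub-bimodules such that $\triangleleft$ acts on each factor through some $z\in\Sigma$. On that factor, $m\cdot x=z(x_1)x_2m$. Its left and right module structures thus differ by translation by $z$.

Therefore $\lambda$ has the same value on the left module $M$ and on the right module $M$. These values are $|\Lambda|\dim M/K^+M$ and $|\Lambda|\dim M/(M\cdot K^+)$. ∎

Take any coquasi-bialgebra structure on $Q$ as in (a). By Lemma 6, left duality preserves the dimensions of finite-dimensional $Q$-comodules. So does its inverse, right duality. By Lemma 4, the underlying space of either dual of $X$ is then naturally isomorphic to the linear dual $X^*$.

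We now use Majid's reconstruction theorem ([Ma]; see also [Sa, Thm. 2.19]): a coquasi-bialgebra is coquasi-Hopf if its finite-dimensional comodules have duals that are realized naturally on the linear duals. The antipode is the coalgebra map $Q^{\rm cop}\to Q$ corresponding to the functor that sends the $Q^{\rm cop}$-comodule $X^*$ to the dual of $X$. Here that functor is an equivalence commuting with the forgetful functors, so the antipode is bijective. This proves (b) and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Case 1.** We use three known facts.

- A weakly finite Hopf algebra is faithfully flat over its commutative Hopf subalgebras [Sk3, Thm. 5.4].
- Weak finiteness is preserved by field extensions [Sk1, Prop. 2.2(f)].
- The Chow groups of a smooth connected affine group over an algebraically closed field are torsion in positive codimension ([Gr, p. 21]; see also [Br]). By the Chern character isomorphism, the rank therefore identifies its $K_0\otimes\mathbb Q$ with $\mathbb Q$.

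It suffices to show that each $M\in\mathcal D_f$, which is projective, has constant rank. The idea of using weak finiteness to compare ranks is Skryabin's [Sk1].

Let $n$ be the minimal rank of $M$. After extending scalars and translating by (4), we may assume that $k$ is algebraically closed and $\dim\overline M=n$. For $j\ge n$, let $e_j\in K$ be the idempotent on whose support $M$ has rank $j$. We claim that
$$[M]=\sum_j j\,[Ke_j]\quad\text{in }K_0(K)\otimes\mathbb Q .$$
The projective module $M$ is defined over a finitely generated Hopf subalgebra, so for this claim we may take $G$ of finite type. Nilpotents do not affect $K_0$, and each component of $G_{\rm red}$ is isomorphic to the identity component. The third fact proves the claim.

Hence there are integers $m\ge1$ and $s\ge0$ such that
$$M^m\oplus K^s\cong K^{mn+s}\oplus\bigoplus_{j>n}(Ke_j)^{m(j-n)}.$$
Apply $H\otimes_K-$ and use (1):
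$$H^{mn+s}\cong H^{mn+s}\oplus\bigoplus_{j>n}(He_j)^{m(j-n)}.$$
Weak finiteness forces $e_j=0$ for $j>n$. So (d) holds.

**Case 2.** $H$ is flat by Lemma 3. Finitely generated projective modules over a domain have constant rank, so (d) holds.

**Case 3.** $H$ is flat by Lemma 3. The coquasitriangular form is convolution invertible and satisfies (C2). By (2), the associated map $\Theta$ satisfies
$$\Theta\big(v\otimes xn-(v\triangleleft x)\otimes n\big)=\big(1\otimes(x_2-\varepsilon(x_2))\big)\,\Theta\big((v\triangleleft x_1)\otimes n\big).$$
It therefore induces $V\otimes_KN\cong V\otimes\overline N$, and Proposition 5 applies.

**Case 4.** In the cleft case, take $\sigma(h,g)=r(h,\pi(g))$, with inverse $r(h,\pi^{-1}(g))$. If $r=\varepsilon\otimes\varepsilon$, take $\sigma=\varepsilon\otimes\varepsilon$. ∎

## 6. Proof of Theorem C

### A source of braided central subalgebras

The following is a variant of the Yetter–Drinfeld construction. Let $A$ be any algebra containing $K=\mathcal O(G)$ as a subalgebra.

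Let $\mathcal E$ be the category of finite-dimensional right $K$-modules $(V,\triangleleft)$ with a linear map $\delta:V\to A\otimes V$, written $v\mapsto v_{[-1]}\otimes v_{[0]}$, such that
$$(x_2\otimes1)\,\delta(v\triangleleft x_1)=v_{[-1]}x_1\otimes(v_{[0]}\triangleleft x_2).$$
Morphisms are the linear maps preserving $\triangleleft$ and $\delta$. In a basis, write $\delta(v_i)=\sum_ju_{ij}\otimes v_j$ and $v_i\triangleleft x=\sum_jD(x)_{ij}v_j$. The condition becomes
$$x_2D(x_1)\,u=u\,x_1D(x_2).\tag{8}$$
The category $\mathcal E$ is abelian and monoidal, with
$$\delta(v\otimes w)=v_{[-1]}w_{[-1]}\otimes v_{[0]}\otimes w_{[0]},\qquad(v\otimes w)\triangleleft x=(v\triangleleft x_2)\otimes(w\triangleleft x_1).$$

Let $\mathcal C\subset\mathcal E$ be the full subcategory of objects having all iterated left and right duals. It is closed under direct sums, tensor products and duals, and by (D) under kernels and cokernels. Its forgetful functor is exact, faithful and monoidal. By Tannaka reconstruction [EGNO, §5.4], $\mathcal C$ is the category of finite-dimensional comodules over a Hopf algebra $H$ with bijective antipode. The natural transformation $\delta$ comes from an algebra map $H\to A$.

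Finite-dimensional $K$-comodules, with $\triangleleft$ trivial, lie in $\mathcal C$. This gives a Hopf algebra map $K\to H$ whose composite with $H\to A$ is the inclusion. So $K\subset H$.

By naturality, $v\triangleleft x=r(v_{-1},x)v_0$ for a unique form $r$. The definitions give (R1), (R2) and (R4). For $V\in\mathcal C$ and a finite-dimensional $K$-comodule $W$, condition (8) shows that
$$V\otimes W\to W\otimes V,\qquad v\otimes w\mapsto w_0\otimes(v\triangleleft w_{-1})$$
is a morphism in $\mathcal C$. Its $H$-colinearity is (R3). Thus **$(K,r)$ is a braided central Hopf subalgebra of $H$**.

We need a test for membership in $\mathcal C$. Suppose that $u$ is invertible. Multiplying by $u^{-1}$ on both sides and transposing, we see that (8) is equivalent to
$$D(x_1)^T(u^{-1})^Tx_2=x_1(u^{-1})^TD(x_2)^T.$$
Convolving on both sides with $D(S-)^T$ turns this into (8) for the pair $\big((u^{-1})^T,D(S-)^T\big)$. The usual evaluation and coevaluation make that pair a dual of $(u,D)$. This proves:

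**(T)** *An object of $\mathcal E$ lies in $\mathcal C$ if there are invertible matrices $u^{(i)}$, $i\in\mathbb Z$, with $u^{(0)}=u$ and $u^{(i+1)}=((u^{(i)})^{-1})^T$.*

### Part 1

Let $\Gamma=\pi_0(G)$. Let $e_a\in K$, for $a\in\Gamma$, be the idempotents of the components, and let $B$ be their span. Choose representatives $s(a)\in G(k)$ with $s(1)=1$.

Let $\mathcal B$ be a fusion category with simple objects $P_a$, $a\in\Gamma$. Put
$$T(X)=\bigoplus_{a,b}X_{ab},\qquad X_{ab}=\operatorname{Hom}(P_a,X\otimes P_b).$$
Then $T$ is a monoidal functor to $B$-bimodules: $T(\mathbf 1)=B$ and $(X\otimes Y)_{ac}=\bigoplus_bX_{ab}\otimes Y_{bc}$. We use homogeneous bases. Call $v\in X_{ab}$ and $w\in Y_{b'c}$ *composable* if $b=b'$. We shall lift $T$ to $\mathcal C$ for a suitable algebra $A$.

*The algebra $A$.* Let $W=\bigoplus_{X\text{ simple}}\operatorname{End}(TX)^*$ be Hayashi's face algebra [Ha]. It is spanned by matrix coefficients $t^X_{ij}$, natural in $X$. The product $t^X_{ij}t^Y_{pq}$ equals $t^{X\otimes Y}_{(ip),(jq)}$ if both pairs $(i,p)$ and $(j,q)$ are composable, and is zero otherwise.

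The coefficients $t_{ac}$ of $\mathbf 1$ are nonzero orthogonal idempotents. If $v_i\in X_{ab}$ and $v_j\in X_{cd}$, then $t^X_{ij}\in t_{ac}Wt_{bd}$.

All the spaces $t_{ac}W^{(\mathbb N)}$ have countably infinite dimension. Identify each with one fixed space $U$. Left multiplication gives injective linear maps
$$\varphi:t_{ac}Wt_{bd}\to\operatorname{End}(U).$$
They are multiplicative when the middle idempotents agree, and $\varphi(t_{ac})=\mathrm{id}$.

Define $q_{ac}:K\to\mathcal O(G^0)$ by $q_{ac}(x)(t)=x(s(a)\,t\,s(c)^{-1})$. It restricts to an isomorphism on $e_{ac^{-1}}K$; let $j_{ac}$ be the inverse. Put $A=\operatorname{End}_k(K)\otimes\operatorname{End}(U)$, with $K\subset A$ as multiplication operators.

*The lift.* For $v_i\in X_{ab}$ and $v_j\in X_{cd}$, set
$$u^X_{ij}=j_{ac}q_{bd}\otimes\varphi(t^X_{ij}),\qquad v_i\triangleleft x=x(z_{ab})v_i,\qquad z_{ab}=s(b)s(a)^{-1}.$$
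Condition (8) reads $y\,u^X_{ij}=u^X_{ij}\,y'$, where $y(t)=x(z_{ab}t)$ and $y'(t)=x(tz_{cd})$. It holds because $q_{ac}(y)$ and $q_{bd}(y')$ are both the function $t\mapsto x(s(b)\,t\,s(c)^{-1})$. So $T$ lifts to $\mathcal E$. Moreover $T(\mathbf 1)$ is the $K$-comodule $B$, since $j_{ac}q_{ac}=e_{ac^{-1}}$.

We have $q_{bd}j_{bd}=\mathrm{id}$, and $q_{bd}j_{b'd'}=0$ when $bd^{-1}\ne b'd'^{-1}$. Hence $u^X_{ij}u^Y_{pq}$ equals $u^{X\otimes Y}_{(ip),(jq)}$ if both pairs are composable, and is zero if exactly one is. Also $z_{bc}z_{ab}=z_{ac}$. Therefore the projection and inclusion
$$T(X)\otimes T(Y)\rightleftarrows T(X\otimes Y)$$
are morphisms in $\mathcal E$. So are the unit $k\to B$ and the map $B\to k$, $e_a\mapsto1$.

Composing these maps with $T(\mathrm{ev})$ and $T(\mathrm{coev})$ makes $T(X^\vee)$ a dual of $T(X)$ in $\mathcal E$. The zigzag identities are those of the $B$-bimodule duality. The same applies to right duals, so $T(X)\in\mathcal C$.

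*The functor.* Define $J(X)=K\otimes_BT(X)\in\mathcal D_f$. For $v\in X_{ab}$,
$$(1\otimes v)\cdot e_c=1\otimes e_{ab^{-1}c}\,v=\delta_{bc}(1\otimes v).$$
So the right action in $\mathcal D$ extends the given right $B$-action. It follows that $J(X)\otimes_KJ(Y)=J(X)\otimes_BT(Y)=J(X\otimes Y)$, and $J$ is monoidal.

We have $\operatorname{End}_{\mathcal D}(K)=k$. By rigidity and semisimplicity of $\mathcal B$, full faithfulness follows once we show that $J(X)$ has no nonzero coinvariant for simple $X\not\cong\mathbf 1$.

Let $m\in J(X)$ be coinvariant. Its image $\overline m\in\overline{J(X)}=\bigoplus_bX_{1b}$ is $Q$-coinvariant. The action $\triangleleft$ on it is trivial, so $\overline m=\sum_i\mu_iv_i\in X_{11}$. Coinvariance gives, for $v_j\in X_{11}$,
$$\sum_i\mu_iu^X_{ij}\equiv\mu_j\pmod{K^+A}.$$
Apply the map $A\to\operatorname{End}(U)$, $\psi\otimes f\mapsto\varepsilon(\psi(1))f$, which kills $K^+A$. By injectivity of $\varphi$, we obtain $\sum_i\mu_it^X_{ij}=\mu_jt_{11}$. The two sides lie in different summands of $W$, so all $\mu_j$ vanish.

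Thus $\overline m=0$. By (1), $1\otimes m=0$ in $H\otimes_KJ(X)$. Since $J(X)$ is projective over $K$, it follows that $m=0$. ∎

### Part 2

We use the following result of Skryabin [Sk3, Prop. 3.1 and the proof of Cor. 1.5].

> Every finite-dimensional Hopf algebra $E$ embeds in a Hopf algebra $H_0$ that has a finite-dimensional relative Hopf module $M_0$ isomorphic, as an $E$-module, to $E^a\oplus k^b$ with $b>0$.

As explained before Lemma 1.2 of [Sk3], the antipode of $H_0$ may be taken bijective. Passing to the opposite product and coproduct, we take $M_0$ to be a left module and a left comodule.

Let $G$ be non-reduced, so that $\operatorname{char}k>0$. Put $N=G_{\rm red}$. Choose a Frobenius kernel $F$ with $G/F$ smooth. Then $F\rtimes N\to G$ is a quotient map. Apply Skryabin's result to $E=\mathcal O(F)$, and embed
$$K\hookrightarrow A=H_0\otimes\mathcal O(N),\qquad x\mapsto x_1|_F\otimes x_2|_N .$$

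Let $X=M_0\otimes E$, an $E$-bimodule in ${}^{H_0}\mathcal M$. Let $u'$ be the matrix of its coaction.

Conjugation gives an $\mathcal O(N)$-coaction $x|_F\mapsto(x_1Sx_3)|_N\otimes x_2|_F$ on $E$. Through $M_0\cong E^a\oplus k^b$, it gives an $\mathcal O(N)$-coaction on $X$ for which both $E$-actions are colinear. Let $u''$ be its matrix. No compatibility between the two coactions is needed. Set
$$u=u'u'',\qquad v\triangleleft x=S(x_2|_F)\,v\,x_1|_F .$$

Colinearity of the two $E$-actions, for each coaction in turn, gives
$$x_2|_F\,D(x_1)u'=u'\,x_1|_F\,D(x_2),\qquad x_2|_N\,D(x_1)u''=u''\,x_1|_N\,D(x_2).$$
Since $\mathcal O(N)$ is central in $A$, these identities imply (8) for $u$. Centrality also gives $(u^{-1})^T=(u'^{-1})^T(u''^{-1})^T$. So the products of the matrices of the iterated duals of the two comodules satisfy (T). Hence $X\in\mathcal C$.

Let $B=\mathcal O(G/N)\subset K$, a left coideal subalgebra. The scheme $G/N$ is finite, has one point, and is not $\operatorname{Spec}k$. So $B^+$ is nonzero and nilpotent.

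The action $B\otimes X\to X$, $b\otimes v\mapsto b|_F\,v$, commutes with $\triangleleft$. It also preserves $\delta$. Indeed, applying the two coactions successively to $b|_F$ gives the function
$$(f,n,f')\mapsto b(fnf'n^{-1})=b(fnf'),$$
which is the image of $\Delta(b)$. Thus $X$ is a $B$-module in ${}^H\mathcal M$, and $K\otimes_BX\in\mathcal D$.

As a $K$-module, $K\otimes_BX$ has the direct summand $K/B^+K$. This summand is not projective, because $B^+K$ is a nonzero nilpotent ideal. By (F) and Lemma 2, the tensor product of $\mathcal D$ is not biexact. ∎

### Part 3

If $G$ is connected and smooth, Theorem B(2) applies. If $G$ is not smooth, it is not reduced. Then Part 2 applies, since the tensor product of comodules over a coquasi-bialgebra is biexact.

Suppose that $G$ has $n\ge2$ components. In every characteristic there is a fusion category $\mathcal B$ with $n$ simple objects and a non-integral Frobenius–Perron dimension. For $n=2$, take the Fibonacci category. For $n\ge3$, one of $\ell=n+1$ and $\ell=2n+1$ is invertible in $k$. Consider the Verlinde category of quantum $\mathfrak{sl}_2$ with simple objects $V_0,\dots,V_{\ell-2}$.

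- If $\ell=n+1$, take the whole category. Here $\operatorname{FPdim}V_1=2\cos(\pi/\ell)\in(1,2)$.
- If $\ell=2n+1$, take its even part. Here $\operatorname{FPdim}V_2=1+2\cos(2\pi/\ell)\in(2,3)$.

Let $J:\mathcal B\to\mathcal D_f$ be as in Part 1. A monoidal equivalence from $\mathcal D$ to the comodules over a coquasi-bialgebra would send $\mathcal D_f$ to finite-dimensional comodules. Dimension would then be an integer-valued character of the Grothendieck ring of $\mathcal B$, positive on simple objects. The only positive character is $\operatorname{FPdim}$ [EGNO, Prop. 3.3.6], which is a contradiction. ∎
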